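\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\leb}{Leb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\bnu}{\check{\boldsymbol\nu}}
\newcommand{\hR}{\widehat R}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tX}{\widetilde X}
\newcommand{\cF}{\mathcal F}
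\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dth}{\frac{d\theta}{2\pi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the deterministic equivalent for the spectral measure\\
of Gaussian empirical autocovariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a complex Gaussian stationary time series whose dimension is comparable to
the length of the sample. Bose and Hachem proved that the spectral measure of its
empirical autocovariance matrix at a fixed lag has a deterministic equivalent.
We give a short, self-contained proof. We first split off from the data a white
noise that acts on a subspace of dimension at least three quarters of the sample
length. One inequality then allows this noise to control all the small singular
values. Orthogonal polynomials, linearization, and the division into compressible
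and incompressible vectors are not needed. The proof also removes the
logarithmic assumption on the spectral density and improves the known bounds on
the small singular values.
\end{abstract}

\section{Setting, assumptions and results}

\subsection{Background}

For every $N\geq1$, let $(\bs x_k)_{k\in\ZZ}$ be a centered, circularly
symmetric, Gaussian stationary process in $\CC^N$ with spectral density
$S=S^{(N)}$. Thus $S$ is a $2\pi$-periodic function whose values are
non-negative $N\times N$ matrices, and
\[
\EE\,\bs x_\ell\bs x_0^*=\int_0^{2\pi}e^{-\imath\ell\theta}S(\theta)\,\dth .
\]
We observe $\bs x_0,\dots,\bs x_{n-1}$, where $n=n_N$ satisfies
$\gamma^{-1}\leq N/n\leq\gamma$ for a constant $\gamma\geq1$. For a fixed lag
$L\geq0$, the empirical autocovariance matrix and its spectral measure are
\[
\hR=\frac1n\sum_{\ell=0}^{n-1}\bs x_{(\ell+L)\bmod n}\,\bs x_\ell^*,
\qquad
\mu_N=\frac1N\sum_{j=0}^{N-1}\delta_{\lambda_j(\hR)} .
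\]
When $L\geq1$ the matrix $\hR$ is not Hermitian. The main difficulty in
describing $\mu_N$ is then to bound from below the small singular values of
$\hR-z$; see the survey \cite{BC}.

White noise was treated by Bose and Hachem \cite{BH20} and, without the reduction
modulo $n$, by Yao and Yuan \cite{YY}. For a general spectral density, Bose and
Hachem \cite[Th.~8]{BH} found deterministic measures $\bs\mu_N$ such that
$\mu_N-\bs\mu_N\to0$ almost surely. We know of no other proof of their theorem.
The results of \cite{CGH,Han1,CKMYZ,Han2} concern fixed polynomials in Ginibre,
Wigner or i.i.d.\ matrices. They do not cover a covariance structure that varies
with $N$ and may degenerate.

Our proof shares Girko's Hermitization \cite{Girko} with that of \cite{BH}, and
shortens each of the three main parts of the latter.
\begin{itemize}
\item In \cite{BH}, the dependence between the observations is analyzed through
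the asymptotics of matrix Christoffel--Darboux kernels. We only need the trace
of a scalar Toeplitz matrix (Lemma~\ref{noise}).
\item The small singular values are studied there on a linearized matrix,
separately for compressible and incompressible vectors. We obtain them directly
from one inequality (Proposition~\ref{key}).
\item The resolvent is computed there by a moving average approximation, the
operator Fej\'er--Riesz theorem and integration by parts. We use one coupling and
a rank two resolvent identity.
\end{itemize}

\subsection{Assumptions}

We write $s_0(B)\geq\dots\geq s_{N-1}(B)$ for the singular values of
$B\in\CC^{N\times N}$, and $\|B\|$ for its spectral norm.

\begin{assumption}\label{A1}
(i) The family $(S^{(N)})_N$ is uniformly equicontinuous for the spectral norm.
(ii) There is $\bM\geq1$ such that $\|S^{(N)}(\theta)\|\leq\bM$ for all $N$ and
$\theta$.
\end{assumption}

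\begin{assumption}\label{A2}
There is $\delta>0$ such that, for all $N$,
\[
\leb\{\theta\in[0,2\pi):\ s_{N-1}(S^{(N)}(\theta))\leq\delta\}\leq\pi/4 .
\]
\end{assumption}

These are weaker than the hypotheses of \cite{BH}. Assumption~\ref{A1} is part
of Assumption~1 there. Assumption~2 there is our Assumption~\ref{A2} with every
$\kappa\in(0,1)$ in place of $\pi/4$. We do not use Assumption~3 of \cite{BH},
namely $\int\log s_{N-1}(S^{(N)}(\theta))\,d\theta=o(N)$. For example, the
spectral densities may now vanish on a short interval of frequencies.

\subsection{Results}

We begin with the small singular values.

\begin{theorem}\label{least}
Let Assumptions~\ref{A1}(ii) and~\ref{A2} hold, and let $z\neq0$. There is
$C=C(z,\gamma,\bM,\delta)$ such that, for all $N$ and all $t>0$,
\[
\PP\bigl[s_{N-1}(\hR-z)\leq t/N\bigr]\leq Ct+2e^{-n}.
\]
\end{theorem}

\begin{theorem}\label{small}
Under the same hypotheses, there is $c=c(z,\gamma,\bM,\delta)>0$ such that, for
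all $1\leq k<N$,
\[
\PP\bigl[s_{N-k-1}(\hR-z)\leq ck/N\bigr]\leq N(e^{-k}+2e^{-n}).
\]
\end{theorem}

These imply Theorems~1 and~2 of \cite{BH}, where the scales are $t/N^{3/2}$ and
$\sqrt k/N$. The scale $k/N$ is the one expected in \cite[Rem.~1]{BH}.

Next we set up the Hermitization. For $z\in\CC$ and
$\eta\in\CC_+=\{\Im\eta>0\}$, put
\[
\bH(B)=\begin{bmatrix}0&B\\B^*&0\end{bmatrix},\qquad
Z=\begin{bmatrix}\eta&z\\\bar z&\eta\end{bmatrix}\otimes I_N,\qquad
Q(z,\eta)=(\bH(\hR)-Z)^{-1}.
\]
Then $Q$ is the resolvent of $\bH(\hR-z)$. The spectral measure
$\check\nu_{z,N}$ of this Hermitian matrix gives mass $1/(2N)$ to each of the
points $\pm s_j(\hR-z)$. With $U_\mu(z)=-\int\log|w-z|\,\mu(dw)$, we therefore have
\[
U_{\mu_N}(z)=-\int\log|s|\,\check\nu_{z,N}(ds).
\]

Let $\mathfrak S$ be the class of functions
$F(\eta)=\int(s-\eta)^{-1}\Lambda(ds)$ on $\CC_+$, where $\Lambda$ is a
non-negative matrix-valued measure on $\RR$ of total mass $I_{2N}$. Such
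functions satisfy $\Im F>0$ and $\|F(\eta)\|\leq1/\Im\eta$, where
$\Im F=(F-F^*)/(2\imath)$. By the Nevanlinna representation \cite{GT}, a
holomorphic $F$ is in $\mathfrak S$ as soon as $\Im F\geq0$ and
$-\imath tF(\imath t)\to I_{2N}$ as $t\to\infty$. For a matrix
$F=[F_{uv}]_{u,v=0}^1$ with $N\times N$ blocks and $\Im F>0$, define
\begin{gather*}
\Omega(\theta)=\begin{bmatrix}0&e^{-\imath L\theta}\\e^{\imath L\theta}&0\end{bmatrix},
\qquad
\cT_\theta(F)=\frac1n\bigl[\tr S(\theta)F_{uv}\bigr]_{u,v=0}^1,
\qquad
\Gamma_\theta(F)=\bigl(\Omega(\theta)+\cT_\theta(F)\bigr)^{-1},\\
\Sigma(F)=\int_0^{2\pi}\Gamma_\theta(F)\otimes S(\theta)\,\dth,
\qquad
\cF(F)=(\Sigma(F)-Z)^{-1}.
\end{gather*}
The map $\cF$ is the one introduced in \cite[Th.~5]{BH}.

\begin{theorem}\label{equation}
Under Assumption~\ref{A1}, the map $\cF$ is well defined. For each $N$ and each
$z\in\CC$, exactly one function $G(z,\cdot)\in\mathfrak S$ satisfies $G=\cF(G)$
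on $\CC_+$.
\end{theorem}

We denote by $\bnu_{z,N}$ the probability measure on $\RR$ with Stieltjes
transform $(2N)^{-1}\tr G(z,\cdot)$.

\begin{theorem}\label{resolvent}
Under Assumption~\ref{A1}, for all $z\in\CC$ and $\eta\in\CC_+$, and all
deterministic $2N\times2N$ matrices $D=D^{(N)}$ with $\|D\|\leq1$,
\[
\frac1{2N}\tr D\bigl(Q(z,\eta)-G(z,\eta)\bigr)\xrightarrow[N\to\infty]{\text{a.s.}}0 .
\]
\end{theorem}

Take $D=I$ and let $\eta$ run through a countable dense set. The real and
imaginary parts of the functions $(s-\eta)^{-1}$ span a dense subspace of
$C_0(\RR)$. Hence, for each $z$, almost surely,
\begin{equation}\label{vague}
\int f\,d\check\nu_{z,N}-\int f\,d\bnu_{z,N}\longrightarrow0
\quad\text{for all }f\in C_0(\RR).
\end{equation}

We can now state the main theorem. It contains \cite[Th.~8]{BH}.

\begin{theorem}\label{main}
Let Assumptions~\ref{A1} and~\ref{A2} hold. For every $N$, the measures
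$\bnu_{z,N}$ are symmetric, they integrate $\log|\cdot|$ for each $z\neq0$, and
there is a probability measure $\bs\mu_N$ on $\CC$ such that
\[
U_{\bs\mu_N}(z)=-\int\log|s|\,\bnu_{z,N}(ds)\qquad\text{for all }z\in\CC .
\]
The $\bs\mu_N$ are supported in a common disk, hence form a tight sequence. For
every bounded continuous $f:\CC\to\CC$,
\[
\int f\,d\mu_N-\int f\,d\bs\mu_N\xrightarrow[N\to\infty]{\text{a.s.}}0 .
\]
\end{theorem}

Section~\ref{sec-small} contains the proofs of Theorems~\ref{least}
and~\ref{small}, Section~\ref{sec-res} those of Theorems~\ref{equation}
and~\ref{resolvent}, and Section~\ref{sec-main} that of Theorem~\ref{main}.
Three elementary Gaussian estimates are proved in the appendix. No result of
\cite{BH} is used.

\subsection*{Notation}
Indices start at zero, and $(e_j)$ is the canonical basis. The Hilbert--Schmidt
norm and the trace norm are $\|\cdot\|_\HS$ and $\|\cdot\|_1$. A complex Gaussian
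array is \emph{standard} if its entries are independent, centered and circularly
symmetric, with unit variance. We use the volume bound by which the unit sphere
of $\CC^d$ has a $\rho$-net with at most $(1+2/\rho)^{2d}$ points. Almost sure
statements all come from the Borel--Cantelli lemma, so the joint law of the
processes for different $N$ plays no role.

\section{Small singular values: proofs of Theorems~\ref{least} and~\ref{small}}
\label{sec-small}

\subsection{Outline of the proofs}

Let $X=n^{-1/2}[\bs x_0\ \cdots\ \bs x_{n-1}]$, and let $J$ be the unitary matrix
given by $Je_\ell=e_{(\ell+L)\bmod n}$. Then $\hR=XJX^*$. Throughout this
section $z\neq0$ is fixed, constants depend only on $z,\gamma,\bM,\delta$, and
\[
M=XJX^*-z .
\]
We shall write $X=A+\sigma\Xi P$, where $\Xi$ is standard and independent of $A$,
and $P$ is a projection of large rank. Given $A$, the rows of $X$ are
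independent. The noise in one row enters the corresponding column of $M$ through
the matrix $XJP$, so we must show that $(XJP)^*$ is bounded below on the vectors
that $M^*$ nearly annihilates. This is Proposition~\ref{key}.

Both theorems then follow by adapting known ideas. For Theorem~\ref{least}, we
control $M^{-1}$ by the logarithmic derivative of $\det M$ and use relative
anti-concentration of polynomials. Han \cite{Han2} uses this method for linear
pencils in i.i.d.\ and Wigner matrices, together with an inequality whose role is
similar to that of Proposition~\ref{key}. The anti-concentration inequality is
Kane's \cite{Kane}. Testing an inverse on a random vector is a device of Sankar,
Spielman and Teng \cite{SST}; see also \cite{APSSS}. For Theorem~\ref{small}, we
use the counting argument of Erd\H{o}s, Schlein and Yau \cite{ESY}.

\subsection{A white component of the data}

\begin{lemma}\label{noise}
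For every deterministic $B\in\CC^{N\times n}$,
\begin{equation}\label{cov}
\EE|\tr B^*X|^2\leq\frac{\bM}{n}\|B\|_\HS^2 .
\end{equation}
Moreover, there is an orthogonal projection $P$ of $\CC^n$ with
$\rank(I-P)\leq n/4$ such that $X$ has the law of $A+\sigma\Xi P$. Here
$\sigma^2=\delta/(2n)$, the matrix $A$ is centered Gaussian, and $\Xi$ is standard
and independent of $A$.
\end{lemma}

\begin{proof}
With the column vector $a(\theta)=(e^{\imath\ell\theta})_{\ell=0}^{n-1}$, we have
\[
\EE|\tr B^*X|^2=\frac1n\int_0^{2\pi}(Ba(\theta))^*S(\theta)\,Ba(\theta)\,\dth,
\qquad
\int_0^{2\pi}a(\theta)a(\theta)^*\,\dth=I_n .
\]
This gives \eqref{cov}, using only Assumption~\ref{A1}(ii). Let
$E=\{\theta:s_{N-1}(S(\theta))>\delta\}$ and $T=\int_Eaa^*\,\dth$. Then
$0\leq T\leq I$, and $\tr(I-T)\leq n/8$ by Assumption~\ref{A2}. So $T$ has at most
$n/4$ eigenvalues below $1/2$. If $P$ is its spectral projection on $[1/2,1]$, then
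\[
\EE|\tr B^*X|^2\geq\frac\delta n\tr BTB^*\geq\sigma^2\|BP\|_\HS^2
=\EE|\tr B^*(\sigma\Xi P)|^2 .
\]
The difference between the covariances of $X$ and $\sigma\Xi P$ is thus
non-negative, and we take it as the covariance of a circularly symmetric $A$.
\end{proof}

For the rest of this section we assume, as we may, that $X=A+\sigma\Xi P$.

\subsection{Technical results}

\begin{lemma}[Gaussian estimates]\label{gauss}
\begin{enumerate}
\item There is $K=K(\gamma,\bM)\geq1$ such that \eqref{cov} implies
$\PP[\|X\|>K]\leq e^{-n}$.
\item Let $\zeta$ be a circularly symmetric Gaussian vector plus a constant
vector. If its covariance has at least $d\geq1$ eigenvalues $\geq\tau>0$, then
$\PP[\|\zeta\|\leq\rho]\leq(e\rho^2/(\tau d))^d$ for all $\rho>0$.
\item Let $\xi$ be a standard vector, and let $p$ be a non-zero complex polynomial
of degree at most two in $(\xi,\bar\xi)$. Then, with an absolute constant $C_0$,
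\[
\PP\bigl[\|\partial p/\partial\bar\xi\|\geq s|p|\bigr]\leq C_0/s
\qquad\text{for all }s>0 .
\]
\end{enumerate}
\end{lemma}

Given $c_0>0$, call a matrix $Y$ with $n$ columns \emph{regular} if
\begin{equation}\label{regular}
c_0\|u\|\leq\|(YJY^*-z)^*u\|+\|PJ^*Y^*u\|\qquad\text{for all }u .
\end{equation}

\begin{proposition}\label{key}
There is a constant $c_0>0$ such that $X$ is regular with probability at least
$1-2e^{-n}$. The same holds for the matrix $X_i$ obtained by deleting row $i$ of
$X$.
\end{proposition}

\begin{proof}
Condition on $A$. The column span $\cV$ of $X(I-P)=A(I-P)$ is then a fixed
subspace of dimension at most $n/4$. For a fixed unit vector $v\in\cV$, the
Gaussian vector $PJ^*X^*v$ has covariance $\sigma^2PJ^*PJP$. This matrix equals
$\sigma^2I$ on $\{x:Px=x,\ PJx=Jx\}$, which has dimension at least $n/2$. By
Lemma~\ref{gauss}(2), for small $\eps>0$,
\[
\PP\bigl[\|PJ^*X^*v\|\leq2\eps\bigm|A\bigr]\leq(16e\eps^2/\delta)^{n/2}.
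\]
Take a union bound over an $(\eps/K)$-net of the unit sphere of $\cV$ with at most
$(3K/\eps)^{n/2}$ points. The total is $(48eK\eps/\delta)^{n/2}$, which is at most
$e^{-n}$ for a small enough constant $\eps$. Hence, with probability at least
$1-2e^{-n}$,
\[
\|X\|\leq K\quad\text{and}\quad\|PJ^*X^*v\|\geq\eps\|v\|\ \text{ for all }v\in\cV .
\]
On this event, take any $u$ and put $\rho=\|M^*u\|+\|PJ^*X^*u\|$. The identity
\[
\bar zu=X(I-P)J^*X^*u+XPJ^*X^*u-M^*u
\]
shows that $\|u-v\|\leq K\rho/|z|$ for some $v\in\cV$. Then
$\eps\|v\|\leq\|PJ^*X^*v\|\leq\rho+K^2\rho/|z|$. So $\|u\|$ is at most a constant
times $\rho$, which is \eqref{regular}. The same proof applies to $X_i$, since
$\|X_i\|\leq\|X\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{least}}

The matrix $X$ is a linear image of a standard Gaussian vector, and $\det M$ is a
polynomial in the real coordinates of that vector, equal to $(-z)^N$ at the
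origin. So $M$ is almost surely invertible. Put $\Psi=M^{-1}XJP$. If $X$ is
regular, then \eqref{regular} with $u=(M^*)^{-1}v$ gives
\begin{equation}\label{inverse}
c_0\|M^{-1}\|\leq1+\|\Psi\| .
\end{equation}

Fix a unit vector $w\in\CC^N$, and condition on $A$ and $(I-ww^*)\Xi$. The row
$\xi=w^*\Xi$ remains standard, and $X$ is a fixed matrix plus $\sigma w\xi P$.
In an orthonormal basis beginning with $w$, only the first row and column of $M$
depend on $\xi$. Their common entry has degree at most two in $(\xi,\bar\xi)$, and
their other entries are affine. So $p=\det M$ has degree at most two, and it is
almost surely not the zero polynomial. Since
$\partial M/\partial\bar\xi_j=\sigma XJPe_jw^*$, Jacobi's formula gives
\[
\frac1p\,\frac{\partial p}{\partial\bar\xi_j}=\sigma\,w^*\Psi e_j .
\]
By Lemma~\ref{gauss}(3), $\PP[\|w^*\Psi\|\geq s]\leq C_0/(\sigma s)$.

Now let $w$ be uniform on the unit sphere and independent of $X$. If $v$ is a
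leading left singular vector of $\Psi$, then $\|w^*\Psi\|\geq|w^*v|\,\|\Psi\|$.
Given $X$, the event $|w^*v|^2\geq1/N$ has probability $(1-1/N)^{N-1}\geq1/e$.
Therefore
\[
\PP[\|\Psi\|\geq s]\leq e\,\PP\bigl[\|w^*\Psi\|\geq s/\sqrt N\bigr]
\leq\frac{eC_0\sqrt N}{\sigma s}\leq\frac{C'N}{s}.
\]
We may assume $t\leq c_0/2$, since larger $t$ are covered by increasing $C$. If
$X$ is regular and $s_{N-1}(M)\leq t/N$, then $\|\Psi\|\geq c_0N/(2t)$ by
\eqref{inverse}. The last display and Proposition~\ref{key} complete the proof.
\qed

\subsection{Proof of Theorem~\ref{small}}

Let $t=ck/N$, where $c\leq c_0/2$ will be fixed below. Let $M_i=X_iJX_i^*-z$ be
the matrix $M$ without its row and column $i$. Let $b_i=X_iJX^*e_i$ be column $i$
of $M$ without its diagonal entry. Finally, let $\Pi_i$ be the spectral projection
of $M_iM_i^*$ on $[0,t^2]$. We claim that
\begin{equation}\label{count}
s_{N-k-1}(M)\leq t\quad\Longrightarrow\quad
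\rank\Pi_i\geq k\ \text{ and }\ \|\Pi_ib_i\|^2\leq4t^2N/k\ \text{ for some }i .
\end{equation}
Indeed, the hypothesis provides a subspace $\mathcal W$ of dimension $k+1$ on
which $\|Mv\|\leq t\|v\|$. For every $i$, the vectors of $\mathcal W$ with $v_i=0$
form a space of dimension at least $k$. So the square matrix $M_i$ has at least
$k$ singular values $\leq t$, that is, $\rank\Pi_i\geq k$. The projection onto
$\mathcal W$ has a diagonal entry $\geq k/N$, so there are an index $i$ and a unit
vector $v\in\mathcal W$ with $|v_i|^2\geq k/N$. Let a prime denote the deletion of
coordinate $i$. Then $v_ib_i=(Mv)'-M_iv'$ and $\|\Pi_iM_i\|\leq t$, whence
$|v_i|\,\|\Pi_ib_i\|\leq2t$. This proves \eqref{count}.

Fix $i$, and condition on $A$ and on all rows of $\Xi$ except row $i$. This
determines $X_i$ and $\Pi_i$, while $b_i$ is Gaussian with covariance
$\sigma^2X_iJPJ^*X_i^*$. Suppose that $X_i$ is regular and $\rank\Pi_i\geq k$.
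For $u$ in the range of $\Pi_i$ we have $\|M_i^*u\|\leq t\|u\|\leq c_0\|u\|/2$,
so $\|PJ^*X_i^*u\|\geq c_0\|u\|/2$ by \eqref{regular}. The covariance of
$\Pi_ib_i$ is thus at least $(\sigma^2c_0^2/4)\Pi_i$. By Lemma~\ref{gauss}(2), the
conditional probability that $\|\Pi_ib_i\|^2\leq4t^2N/k$ is at most
\[
\Bigl(\frac{16e\,t^2N}{\sigma^2c_0^2k^2}\Bigr)^k
\leq\Bigl(\frac{32e\gamma c^2}{\delta c_0^2}\Bigr)^k\leq e^{-k}
\]
for a small enough constant $c$. Add the probability $2e^{-n}$ that $X_i$ is not
regular, and sum over $i$. \qed

\section{The singular value distribution: proofs of Theorems~\ref{equation}
and~\ref{resolvent}}\label{sec-res}

\subsection{Proof of Theorem~\ref{equation}}

The argument is a contraction, as in \cite{BH}. We run it in the trace norm,
which is the form needed below. For $a,b\in\CC^2$ we have
$a^*\cT_\theta(F)b=n^{-1}\tr((ba^*\otimes S(\theta))F)$. Hence
\begin{equation}\label{T}
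\|\cT_\theta(F)\|\leq\bM\|F\|_1/n .
\end{equation}
If $\Im F>0$, the same formula shows that $\Im\cT_\theta(F)>0$, unless
$S(\theta)=0$ and $\cT_\theta(F)=0$. As $\Omega(\theta)$ is Hermitian and unitary,
$\Gamma_\theta(F)$ exists in both cases and $\Im\Gamma_\theta(F)\leq0$. It is
jointly continuous in $(\theta,F)$ and holomorphic in $F$. Consequently
$\Im(\Sigma(F)-Z)\leq-(\Im\eta)I$. So $\cF(F)$ is well defined, holomorphic in
$(F,\eta)$, and belongs to
\[
\mathcal B_\eta=\{F:\ \Im F>0,\ \|F\|\leq1/\Im\eta\}.
\]

Suppose that $\Im\eta\geq\eta_0:=4\gamma\bM$ and $F,F'\in\mathcal B_\eta$. Then
\eqref{T} gives $\|\cT_\theta(F)\|\leq1/2$, so $\|\Gamma_\theta(F)\|\leq2$, and
likewise for $F'$. Two applications of $B^{-1}-B'^{-1}=B^{-1}(B'-B)B'^{-1}$ yield
\begin{equation}\label{contraction}
\|\cF(F)-\cF(F')\|_1\leq\frac{2N}{(\Im\eta)^2}\|\Sigma(F)-\Sigma(F')\|
\leq\frac{8\gamma\bM^2}{(\Im\eta)^2}\|F-F'\|_1\leq\frac12\|F-F'\|_1 .
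\end{equation}
Thus two solutions in $\mathfrak S$ agree for $\Im\eta\geq\eta_0$, and hence on
$\CC_+$.

For existence, let $G_0=-\eta^{-1}I$ and $G_{j+1}=\cF(G_j)$. These functions are
holomorphic, lie in $\mathcal B_\eta$, and converge for $\Im\eta\geq\eta_0$ by
\eqref{contraction}. By Vitali's theorem they converge on $\CC_+$ to a holomorphic
$G$ with $\Im G\geq0$. For $\Im\eta\geq\eta_0$, the identity
$I+\eta G_{j+1}=G_{j+1}(\Sigma(G_j)-Z+\eta)$ gives
$\|I+\eta G\|\leq(2\bM+|z|)/\Im\eta$. So $G\in\mathfrak S$. In particular
$\Im G>0$, and we may pass to the limit in the recursion to get $G=\cF(G)$. \qed

\subsection{Proof of Theorem~\ref{resolvent}}

Below, the terms $O(\cdot)$ and $o(\cdot)$ may depend on $\eta$ and are uniform in
the index $k$.

\paragraph{Concentration.}
For $Y\in\CC^{N\times n}$, write $Q[Y]=(\bH(YJY^*)-Z)^{-1}$. The resolvent identity
gives
\begin{equation}\label{lip}
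\|Q[Y]-Q[Y']\|_1\leq\frac{2}{(\Im\eta)^2}
\bigl(\|Y\|_\HS+\|Y'\|_\HS\bigr)\|Y-Y'\|_\HS .
\end{equation}
Let $Y$ be centered, circularly symmetric and Gaussian, and let it satisfy
\eqref{cov}. Then $\EE\|Y\|_\HS^2\leq\bM N$, and $Y$ is the image of a standard real
Gaussian vector $g$ under a linear map of norm at most $\sqrt{\bM/n}$. The
Poincar\'e inequality $\var f(g)\leq\EE\|\nabla f(g)\|^2$ and \eqref{lip} show that
\begin{equation}\label{variance}
\var\tr DQ[Y]=O\bigl(n^{-1}\EE\|Y\|_\HS^2\bigr)=O(1)
\qquad\text{uniformly in }\|D\|\leq1 .
\end{equation}
By Chebyshev's inequality and the Borel--Cantelli lemma, it remains to show that
$N^{-1}\tr D(\EE Q-G)\to0$. By Vitali's theorem, we may assume
$\Im\eta\geq\eta_0$. For such $\eta$ we prove that $\|\EE Q-G\|_1=o(N)$.

\paragraph{Coupling with independent columns.}
Let $W$ be a $\CC^N$-valued complex Gaussian white noise on $[0,2\pi)$ with
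intensity $d\theta/(2\pi)$. We may take
$\bs x_\ell=\int e^{-\imath\ell\theta}S(\theta)^{1/2}W(d\theta)$. For $0\leq k<n$,
put
\[
\theta_k=\frac{2\pi k}{n},\qquad
f_k=n^{-1/2}(e^{\imath\ell\theta_k})_{\ell=0}^{n-1},\qquad
\phi_k(\theta)=n^{-1/2}\sum_{\ell=0}^{n-1}e^{\imath\ell(\theta_k-\theta)} .
\]
The $f_k$ form an orthonormal basis, and $Jf_k=e^{-\imath L\theta_k}f_k$. The
$\phi_k$ are orthonormal in $L^2(d\theta/2\pi)$. We compare
\[
Xf_k=n^{-1/2}\int\phi_k(\theta)S(\theta)^{1/2}W(d\theta)
\quad\text{with}\quad
y_k=n^{-1/2}S(\theta_k)^{1/2}\int\phi_k(\theta)W(d\theta).
\]
The $y_k$ are independent, with covariances $S(\theta_k)/n$. In particular
$\tX=\sum_ky_kf_k^*$ satisfies \eqref{cov}. Operator monotonicity of the square
root gives $\|S^{1/2}-S'^{1/2}\|^2\leq\|S-S'\|$, so
\[
\EE\|X-\tX\|_\HS^2
\leq N\max_k\int_0^{2\pi}|\phi_k(\theta)|^2\,\|S(\theta)-S(\theta_k)\|\,\dth=o(N).
\]
The last step uses Assumption~\ref{A1} and the bound
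$|\phi_k(\theta)|^2\leq1/(n\sin^2((\theta-\theta_k)/2))$. Put $\tQ=Q[\tX]$ and
$F=\EE\tQ\in\mathcal B_\eta$. By \eqref{lip} and the Cauchy--Schwarz inequality,
$\|\EE Q-F\|_1=o(N)$.

\paragraph{The approximate equation.}
We remove one column at a time, as in Silverstein and Bai \cite{SB}. With
$V_k=I_2\otimes y_k$ and $\Omega_k=\Omega(\theta_k)$,
\[
\tQ=\Bigl(\sum_kV_k\Omega_kV_k^*-Z\Bigr)^{-1}.
\]
Let $Q_k$ be the same matrix with the $k$th summand omitted. It is independent of
$y_k$. The difference $Q_k-\tQ=\tQ V_k\Omega_kV_k^*Q_k$ has rank at most two, so
$\|Q_k-\tQ\|_1\leq4/\Im\eta$. Put $\Gamma_k=\Gamma_{\theta_k}(F)$ and
\[
\Delta_k=V_k^*Q_kV_k-\cT_{\theta_k}(F)
=\bigl(V_k^*Q_kV_k-\cT_{\theta_k}(Q_k)\bigr)
+\cT_{\theta_k}(Q_k-\tQ)+\cT_{\theta_k}(\tQ-F).
\]
Given $Q_k$, the entries of the first term are centered Gaussian quadratic forms.
Their variances are
$n^{-2}\|S(\theta_k)^{1/2}(Q_k)_{uv}S(\theta_k)^{1/2}\|_\HS^2=O(1/n)$. The other two
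terms are $O(1/n)$ in $L^2$, by \eqref{T} and \eqref{variance}. Thus
$\EE\|\Delta_k\|^2=O(1/n)$.

Since $\Omega_k^2=I_2$, the formula for $Q_k-\tQ$ gives
\[
Q_kV_k=\tQ V_k\Omega_k(\Omega_k+V_k^*Q_kV_k)
=\tQ V_k\Omega_k(\Gamma_k^{-1}+\Delta_k).
\]
Multiplying on the right by $\Gamma_kV_k^*$, we obtain
\[
Q_k(\Gamma_k\otimes y_ky_k^*)
=\tQ V_k\Omega_kV_k^*+\tQ V_k\Omega_k\Delta_k\Gamma_kV_k^* .
\]
The last term has rank at most two and norm at most
$2\|y_k\|^2\|\Delta_k\|/\Im\eta$. As $\EE\|y_k\|^4=O(1)$, its expected trace norm is
$O(n^{-1/2})$. Take expectations, sum over $k$, replace $\EE Q_k$ by $F$, and use
$\sum_k\tQ V_k\Omega_kV_k^*=I+\tQ Z$. The result is
\[
\Bigl\|F\Bigl(\frac1n\sum_k\Gamma_k\otimes S(\theta_k)-Z\Bigr)-I\Bigr\|_1=O(\sqrt n).
\]
By Assumption~\ref{A1} and the bound $\|\Gamma_\theta(F)\|\leq2$, the functions
$\theta\mapsto\Gamma_\theta(F)\otimes S(\theta)$ are equicontinuous, uniformly in
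$N$. So the Riemann sum above is $\Sigma(F)+o(1)$ in spectral norm. Multiplying on
the right by $\cF(F)$ gives $\|F-\cF(F)\|_1=o(N)$. Finally, \eqref{contraction}
yields $\|F-G\|_1\leq2\|F-\cF(F)\|_1=o(N)$. \qed

\section{The spectral measure: proof of Theorem~\ref{main}}\label{sec-main}

For $\eps\geq0$, set
\[
h_{N,\eps}(z)=\frac12\int\log(s^2+\eps^2)\,\check\nu_{z,N}(ds),\qquad
\bs h_{N,\eps}(z)=\frac12\int\log(s^2+\eps^2)\,\bnu_{z,N}(ds).
\]
Thus $h_{N,0}=-U_{\mu_N}$. The second integral makes sense because $\bnu_{z,N}$ has
compact support, as shown in Section~\ref{sec-det}. By Lemma~\ref{gauss}(1), almost
surely $\|\hR\|\leq K^2$ for all large $N$.

\subsection{The singularity of the logarithm}

Fix $z\neq0$. By Theorems~\ref{least} and~\ref{small}, almost surely for all large
$N$,
\[
s_{N-1}(\hR-z)\geq N^{-3}\quad\text{and}\quad
s_{N-k-1}(\hR-z)\geq ck/N\ \text{ for }\sqrt N\leq k<N .
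\]
Use the first bound for the indices $k<\sqrt N$ and the second for the others.
For all $\eps>0$ this gives
\begin{equation}\label{gap}
0\leq h_{N,\eps}(z)-h_{N,0}(z)
\leq\frac{\log(1+\eps^2N^6)}{\sqrt N}
+\frac12\int_0^\infty\log\Bigl(1+\frac{\eps^2}{c^2x^2}\Bigr)dx
=o(1)+\frac{\pi\eps}{2c}.
\end{equation}

\subsection{The deterministic measures}\label{sec-det}

We realize $\bnu_{z,N}$, for a fixed $N$, as an actual limit by replicating the
model. This device is familiar from free deterministic equivalents \cite{SV}. The
passage from there to $\bs\mu_N$ follows Brown's construction \cite{Brown}.

Fix $N$. For $m\geq1$, let $\hR_m$ be the empirical autocovariance matrix built from
$mn_N$ observations of a process with spectral density $S^{(N)}\otimes I_m$. This
sequence of models, of dimensions $mN$, satisfies our assumptions with the same
$\gamma,\bM,\delta$. All the preceding results therefore apply as $m\to\infty$,
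with the same $K$ and $c$. The solution of its equation is $G\otimes I_m$, by
substitution and uniqueness, so its deterministic measure is $\bnu_{z,N}$ for every
$m$. By \eqref{vague}, for each $z$, the spectral measure of $\bH(\hR_m-z)$
converges weakly to $\bnu_{z,N}$ almost surely. Hence $\bnu_{z,N}$ is symmetric and
is supported in
\begin{equation}\label{support}
\bigl\{s:\ \bigl||s|-|z|\bigr|\leq K^2\bigr\}.
\end{equation}
The function $\log(1+\eps^2/s^2)$ is non-negative and lower semicontinuous, with
value $+\infty$ at $s=0$. So the bound \eqref{gap} for $\hR_m$ passes to the limit:
\begin{equation}\label{detgap}
0\leq\bs h_{N,\eps}(z)-\bs h_{N,0}(z)\leq\frac{\pi\eps}{2c}\qquad(z\neq0).
\end{equation}
In particular, $\bnu_{z,N}$ integrates $\log|\cdot|$ for each $z\neq0$.

Now consider
\[
u_{m,\eps}(z)=\frac1{2mN}\log\det\bigl((\hR_m-z)(\hR_m-z)^*+\eps^2\bigr).
\]
By the Cauchy--Binet formula, the determinant is a sum of squared moduli of
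polynomials in $z$, so $u_{m,\eps}$ is subharmonic. For $\eps>0$ it is also
$\eps^{-1}$-Lipschitz, and it converges almost surely to $\bs h_{N,\eps}(z)$ at
each $z$. Thus $\bs h_{N,\eps}$ is Lipschitz too, the convergence is almost surely
locally uniform, and $\bs h_{N,\eps}$ is subharmonic. Its decreasing limit
$\bs h_{N,0}$, which is finite off the origin, is subharmonic as well.

On $\{|z|>K^2\}$, and for large $m$, the function $u_{m,0}$ is harmonic and
$|u_{m,\eps}-u_{m,0}|\leq\eps^2/(|z|-K^2)^2$. So $\bs h_{N,0}$ is harmonic there,
as a locally uniform limit. By \eqref{support}, it equals $\log|z|+o(1)$ at
infinity. The Riesz decomposition theorem \cite[Sec.~3.7]{Ransford} now provides a
finite positive measure $\bs\mu_N=(2\pi)^{-1}\Delta\bs h_{N,0}$, supported in
$\{|z|\leq K^2\}$, and a harmonic function $u$ on $\CC$ such that
$\bs h_{N,0}=u-U_{\bs\mu_N}$. At infinity, $u(z)=(1-\bs\mu_N(\CC))\log|z|+o(1)$.
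The mean value property forces $\bs\mu_N(\CC)=1$, and the maximum principle then
gives $u=0$. This proves the assertions of Theorem~\ref{main} on $\bs\mu_N$.

\subsection{End of the proof}

Fix $z\neq0$. Almost surely, $\check\nu_{z,N}$ and $\bnu_{z,N}$ are both supported
in the compact set \eqref{support} for large $N$. So \eqref{vague} gives
$h_{N,\eps}(z)-\bs h_{N,\eps}(z)\to0$ for every $\eps>0$. Combining this with
\eqref{gap} and \eqref{detgap}, and letting $\eps\to0$, we get
\[
U_{\mu_N}(z)-U_{\bs\mu_N}(z)\xrightarrow[N\to\infty]{\text{a.s.}}0 .
\]
By Fubini's theorem, almost surely this convergence holds for almost every $z$.
The potentials of probability measures on $\{|z|\leq K^2\}$ are bounded in
$L^2_{\mathrm{loc}}(\CC)$, so it also holds in $L^1_{\mathrm{loc}}(\CC)$. Hence, for
all smooth $f$ with compact support,
\[
\int f\,d\mu_N-\int f\,d\bs\mu_N
=-\frac1{2\pi}\int_\CC\Delta f(z)\,\bigl(U_{\mu_N}(z)-U_{\bs\mu_N}(z)\bigr)\,d^2z
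\longrightarrow0 .
\]
Uniform approximation on $\{|z|\leq K^2\}$ extends this to all continuous $f$. \qed

\begin{remark}
Theorem~\ref{main} remains true, with the same $\bs\mu_N$, for the usual estimator
$n^{-1}\sum_{\ell<n-L}\bs x_{\ell+L}\bs x_\ell^*$, as anticipated in \cite{BH}. Here
$J$ becomes a truncated shift. Section~\ref{sec-small} uses only $\|J\|\leq1$ and
the dimension count in Proposition~\ref{key}. That dimension becomes at least
$n/2-L\geq n/3$ for large $n$, and the union bound becomes $(C\eps^{1/6})^n$, which
is enough. Theorem~\ref{resolvent} is unaffected, since $\bH(\hR)$ changes by a
matrix of rank at most $2L$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{gauss}}

\begin{enumerate}
\item We have $\|X\|\leq2\max|u^*Xv|$, where $u$ and $v$ run through $1/4$-nets of
the unit spheres of $\CC^N$ and $\CC^n$. Each $u^*Xv$ is a circularly symmetric
Gaussian variable of variance at most $\bM/n$. Hence
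$\PP[\|X\|>K]\leq9^{2(N+n)}e^{-nK^2/(4\bM)}$, which is at most $e^{-n}$ for large
$K$.

\item The projection of $\zeta$ on $d$ leading eigenvectors of its covariance has
a density bounded by $(\pi\tau)^{-d}$. A ball of radius $\rho$ in $\CC^d$ has volume
$(\pi\rho^2)^d/d!$, and $d!\geq(d/e)^d$.

\item We follow Kane's rotation argument \cite{Kane}. Let $\xi'$ be an independent
copy of $\xi$, and put $q(\theta)=p(\xi\cos\theta+\xi'\sin\theta)$. Almost surely
$q(\theta)=e^{-2\imath\theta}r(e^{\imath\theta})$, where $r$ is a non-zero
polynomial with at most four roots $\rho_j$. Therefore
\[
|q'(\theta)/q(\theta)|\leq2+\sum_j|e^{\imath\theta}-\rho_j|^{-1}.
\]
For $s\geq4$, the inequality $|q'(\theta)|\geq s|q(\theta)|$ forces
$e^{\imath\theta}$ to lie within $8/s$ of a root. This happens on a set of
$\theta\in[0,2\pi)$ of measure $O(1/s)$. By rotation invariance, the law of
$(q(\theta),q'(\theta))$ does not depend on $\theta$. Averaging over $\theta$, we
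get $\PP[|q'(0)|\geq s|q(0)|]\leq C/s$ for all $s>0$, with $C$ absolute.

Given $\xi$, the variable $q'(0)$ is a real-linear function of $\xi'$ with second
moment $\|\partial p/\partial\xi\|^2+\|\partial p/\partial\bar\xi\|^2$. Its real part
or its imaginary part is thus a centered Gaussian variable of variance at least
$\|\partial p/\partial\bar\xi\|^2/2$. So
$|q'(0)|\geq\|\partial p/\partial\bar\xi\|/\sqrt2$ with conditional probability at
least $1/4$. Since $q(0)=p(\xi)$,
\[
\PP\bigl[\|\partial p/\partial\bar\xi\|\geq s|p|\bigr]
\leq4\,\PP\bigl[|q'(0)|\geq s|q(0)|/\sqrt2\bigr]\leq4\sqrt2\,C/s .
\]
\end{enumerate}
This proves the lemma. \qed

\end{document}
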